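\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Random matrices over finite fields are only as rigid as counting requires: a proof via boosting weak predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the rigidity of a random matrix over a fixed finite field at linear rank. Bringing a uniform $n\times n$ matrix over $\F_q$ down to rank $\alpha n$ takes $(h_q^{-1}((1-\alpha)^2)+o(1))n^2$ changes of entries, where $h_q$ is the $q$-ary entropy function. This follows from the fact that low-rank matrices, viewed as a nonlinear code, achieve capacity on the $q$-ary symmetric channel. The main step is a property of all subcodes of a random linear code. To prove it, an entropy count produces weakly predictable parities, and the polynomial Freiman--Ruzsa theorem boosts these to a subgroup of almost determined parities. For rigidity, this shows that the counting argument going back to \cite{Val77} is asymptotically exact. For code reconstruction \cite{Val01,CT08}, it gives the sharp threshold for the number of noisy codewords needed to identify a random linear code. The rigidity of the worst matrix remains open.
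\end{abstract}

\begin{definition}
Fix a power $q$ of a prime $p$ and $\delta\in(0,1-1/q)$. A noise symbol equals $0$ with probability $1-\delta$ and each other element of $\F_q$ with probability $\delta/(q-1)$. Its entropy\footnote{Entropies and $\log$ are in base $q$. We write $x_+=\max(x,0)$, and $h_q^{-1}$ takes values in $[0,1-1/q]$.} is $h=h_q(\delta)$, and $C=1-h$. For $r\le n$, let $\cV$ be a uniformly drawn $r$-dimensional subspace of $\F_q^n$, let $A$ be an $m\times n$ matrix whose rows are drawn independently and uniformly from $\cV$, let $N$ be an independent matrix of i.i.d.\ noise symbols, and let $Y=A+N$. The rigidity $R_G(r)$ of a matrix $G$ is the least number of entries that must be changed to make its rank at most $r$.
\end{definition}

Throughout, $n\to\infty$, $m=\Theta(n)$, and error terms are uniform in $r$. The number of $r$-dimensional subspaces of $\F_q^n$ lies between $q^{r(n-r)}$ and $4q^{r(n-r)}$. Hence at most $4q^{r(m+n-r)}$ matrices of size $m\times n$ have rank at most $r$. We also use McDiarmid's inequality: if a function of $k$ independent variables moves by at most $L$ when one variable is changed, then it deviates from its mean by $t$ or more in a given direction with probability at most $\exp(-2t^2/(kL^2))$.

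\begin{definition}
Fix a nontrivial additive character $\psi$ of $\F_q$ and put $\chi_c(x)=\psi(\sum_i c_ix_i)$ for $c,x\in\F_q^n$. For an additive subgroup $D\subseteq\F_q^n$, let $\dim D=\log|D|$ and $D^\perp=\{x:\chi_c(x)=1\text{ for all }c\in D\}$, and let $U_D$ be uniform on $D$. The syndrome of $x$ is $D(x)=(\chi_c(x))_{c\in D}$. With $\xi$ a vector of $n$ i.i.d.\ noise symbols, the deficiency of $D$ is
\[
\Delta(D)=\dim D-H(D(\xi))=n-H(\xi+U_{D^\perp}).
\]
\end{definition}

Note that $D(x)$ carries the same information as $x \bmod D^\perp$, that $\dim D^\perp=n-\dim D$, and that $\cV^\perp$ is the usual dual code. When $q$ is prime, subgroups are just subspaces.

\begin{lemma}\label{basic}
For subgroups $D,D'$ of $\F_q^n$: (i) $H(D(\xi))\ge h\dim D$; (ii) if $D\subseteq D'$ then $0\le\Delta(D')-\Delta(D)\le\dim D'-\dim D$; (iii) $\Delta(D+D')+\Delta(D\cap D')\ge\Delta(D)+\Delta(D')$.
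\end{lemma}

\begin{proof}
Let $D^j$ consist of the elements of $D$ supported on $[j]$, and let $T_j=\{c_j:c\in D^j\}\subseteq\F_q$. Then $\sum_j\dim T_j=\dim D$ and
\[
H(D^j(\xi)\mid D^{j-1}(\xi))\ge H(D^j(\xi)\mid\xi_{<j})=H(T_j(\xi_j)).
\]
Write $q=p^e$. The law of $\xi_j$ is invariant under every $\F_p$-linear automorphism of $\F_q$, so the entropy of $k$ independent $\F_p$-linear forms in $\xi_j$ depends only on $k$. By submodularity it is concave in $k$, hence at least $hk/e$. So $H(T_j(\xi_j))\ge h\dim T_j$, and summing gives (i).

For (ii), $D'(\xi)$ determines $D(\xi)$ and takes at most $|D'|/|D|$ values given $D(\xi)$. For (iii), $\dim$ is modular, the pair $(D(\xi),D'(\xi))$ determines $(D+D')(\xi)$, and each member of the pair determines $(D\cap D')(\xi)$. The claim is then submodularity of entropy.
\end{proof}

\begin{theorem}\label{main}
$H(Y)=\min\{mn,\ r(m+n-r)+hmn\}+o(n^2)$.
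\end{theorem}

The upper bound follows from $H(Y)\le H(A)+H(N)$. For the lower bound we replace the noisy rows of $Y$, one at a time, by a smaller number of noiseless rows. This uses the entropy form of the polynomial Freiman--Ruzsa theorem, due to Gowers, Green, Manners and Tao. For random vectors $X,X'$, write $d[X;X']=H(\tilde X-\tilde X')-\frac12H(X)-\frac12H(X')$, where $\tilde X,\tilde X'$ are independent with the laws of $X,X'$.

\begin{theorem}[\cite{GGMT1} for $p=2$, \cite{GGMT2} for all $p$]\label{pfr}
There is a constant $M$ depending only on $p$ such that, for any random vectors $X,X'$ in $\F_q^n$, some subgroup $S$ satisfies $d[X;U_S]\le M\,d[X;X']$.
\end{theorem}

\begin{lemma}\label{structure}
Let $X,X'$ be jointly distributed in $\F_q^n$, let $Z=X+X'$, and let $\tau=3I(X;X')+2H(Z)-H(X)-H(X')$. There is a subgroup $S=S(Z)$ such that the nonnegative quantities
\[
u=H(X+U_S\mid Z)-H(X\mid Z),\qquad w=H(X\bmod S\mid Z)
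\]
satisfy $u+w\le 2M\tau$ and $\E\dim S=H(X\mid Z)+u-w$. Here $U_S$ is independent of $X$ given $Z$.
\end{lemma}

\begin{proof}
Let $(X_1,X_1')$ and $(X_2,X_2')$ be conditionally independent copies of $(X,X')$ given $Z$, and let $W=X_1-X_2'=X_2-X_1'$. By submodularity,
\[
H(W)+H(W,X_1,X_1')\le H(W,X_1)+H(W,X_1')\le 2H(X)+2H(X').
\]
Since $H(W,X_1,X_1')=2H(X,X')-H(Z)$, this gives $H(W)\le H(Z)+2I(X;X')$. Also $H(X\mid Z)=H(X'\mid Z)=H(X,X')-H(Z)$. So the average over $z$ of $d[(X\mid Z=z);(X'\mid Z=z)]$, which equals $H(W\mid Z)-H(X\mid Z)$, is at most $\tau$.

Apply Theorem~\ref{pfr} for each $z$. Since $H(X+U_S\mid Z)=w+\E\dim S$, we get the formula for $\E\dim S$, and the average of $d[(X\mid Z=z);U_{S(z)}]$ equals $(u+w)/2$.
\end{proof}

\begin{definition}
For a subgroup $D$ and $c\in\F_q^n$, let $\theta_D(c)=\E\,|\E[\chi_c(\xi)\mid D(\xi)]|^2$. The set of $\beta$-predictable parities is $\Spec_\beta(D)=\{c:\theta_D(c)\ge\beta\}$. It is a union of cosets of $D$.
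\end{definition}

The parities that $D(\xi)$ determines exactly form a subgroup, and Lemma~\ref{basic}(i) bounds its dimension by $H(D(\xi))/h$. The next lemma extends this bound to weakly predictable parities.

\begin{lemma}\label{boost}
For fixed $\beta\in(0,1]$, we have $h\log|\Spec_\beta(D)|\le H(D(\xi))+o(n)$, uniformly in $D$.
\end{lemma}

\begin{proof}
Let $\xi'$ be a conditionally independent copy of $\xi$ given $D(\xi)$, so that $\theta(c):=\theta_D(c)=\E\chi_c(\xi-\xi')$. Fix an integer $T$, and put $\beta_0=\beta$, $\beta_{i+1}=\beta_i^2/2$ and $P_i=\Spec_{\beta_i}(D)$. These sets are symmetric and increasing. For independent uniform $c,c'\in P_i$,
\[
\E_{c,c'}\theta(c+c')=\E_{c,c'}\theta(c-c')=\E_{\xi,\xi'}|\E_c\chi_c(\xi-\xi')|^2\ge(\E_c\theta(c))^2\ge\beta_i^2.
\]
So at least a $\beta_{i+1}$ fraction of the pairs in $P_i^2$ have their sum in $P_{i+1}$.

Choose $i<T$ with $\log|P_{i+1}|\le s+n/T$, where $s=\log|P_i|$. Let $(X,X')$ be uniform over the pairs in $P_i^2$ whose sum $Z$ lies in $P_{i+1}$. With constants depending on $\beta$ and $T$, we have $H(X,X')\ge 2s-O(1)$, while $H(X),H(X')\le s$ and $H(Z)\le s+n/T$. Hence $\tau\le 2n/T+O(1)$ and $H(X\mid Z)\ge s-n/T-O(1)$.

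Take $S(z)$ from Lemma~\ref{structure} and let $x(z)=H(X\mid X\bmod S(z),\,Z=z)$. Both $s-x(z)$ and $\dim S(z)-x(z)$ are nonnegative. Their sum has mean $s-H(X\mid Z)+w+u$, which for large $n$ is at most $\eta:=(4M+2)n/T$. Fix $z$ for which the sum is at most $\eta$, and write $S=S(z)$. Then $\dim S\ge s-\eta$, and some coset $c_0+S$ contains at least $q^{x(z)}\ge q^{-\eta}|S|$ elements of $P_i$. Since $\theta\ge0$,
\begin{equation}\label{collision}
\beta_Tq^{-\eta}\le\frac1{|S|}\sum_{c\in S}\theta(c_0+c)
=\E\big[\chi_{c_0}(\xi-\xi')\mathbf 1\{S(\xi)=S(\xi')\}\big]\le\Prob(S(\xi)=S(\xi')).
\end{equation}

We now deduce that $D(\xi)$ almost determines $S(\xi)$. The right side of \eqref{collision} equals $\E q^{-g(\xi)}$, where
\[
g(y)=\log\Prob\big(D(\xi)=D(y)\big)-\log\Prob\big((D+S)(\xi)=(D+S)(y)\big)\ge0.
\]
Its mean is $\bar g=H((D+S)(\xi))-H(D(\xi))\le n$. Changing one coordinate of $y$ translates each of the two events by a vector of weight one. This changes each logarithm by at most $L=\log((1-\delta)(q-1)/\delta)$. By McDiarmid's inequality,
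\[
\E q^{-g(\xi)}\le q^{-\bar g/2}+\exp(-\bar g^2/(8L^2n)).
\]
Comparing with \eqref{collision} gives $\bar g=O(n/\sqrt T)$ for large $n$, with a constant depending only on $q$ and $\delta$. By Lemma~\ref{basic}(i),
\[
h(\log|P_0|-\eta)\le h\dim S\le H(S(\xi))\le H(D(\xi))+\bar g.
\]
As $T$ was arbitrary, the lemma follows.
\end{proof}

\begin{definition}
For $r<n$, let $\kappa=(Cn-r)_+/(n-r)\in[0,C]$, and let $\Gamma(\cV)$ be the maximum of $\Delta(D)-\kappa\dim D$ over all subgroups $D\subseteq\cV^\perp$.
\end{definition}

The full dual code has deficiency at least $\kappa\dim\cV^\perp$. The next lemma says that no subgroup of it has a noticeably larger deficiency per dimension, even one chosen after seeing $\cV$. There can be $q^{\Theta(n^2)}$ such subgroups, so we follow a single extremal one instead of taking a union bound.

\begin{lemma}\label{stable}
$\E\Gamma(\cV)=o(n)$.
\end{lemma}

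\begin{proof}
Fix an integer $K\ge2$ and put $\epsilon=1/K$. Let $V$ be a uniform $r\times n$ matrix with columns $v_1,\dots,v_n$. It has rank $r$ with probability more than $1/4$, and conditioned on this its row space is distributed as $\cV$. Let $\Lambda_j$ be the set of $c$ supported on $[j]$ with $Vc=0$, and put
\[
\varphi(D)=\Delta(D)-(\kappa+\epsilon)\dim D.
\]
By Lemma~\ref{basic}(iii), $\varphi$ is supermodular. So among the subgroups of $\Lambda_j$, the sum of two maximizers of $\varphi$ is a maximizer. Let $D_j$ be the largest maximizer and $\varphi_j=\varphi(D_j)$. Both depend only on $v_1,\dots,v_j$.

Since $\varphi(D_j\cap D_{j+1})\le\varphi_j$, supermodularity gives $\varphi(D_j+D_{j+1})\ge\varphi_{j+1}$, and therefore $D_j\subseteq D_{j+1}$. The subgroup $D_j'=D_{j+1}\cap\Lambda_j$ contains $D_j$ and has index at most $q$ in $D_{j+1}$. Thus $\varphi_0=0$ and $\varphi_j\le\varphi_{j+1}\le\varphi_j+1$. Call step $j$ \emph{bad} if
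\[
\dim\Lambda_j\le n-r,\qquad \varphi_j\ge\epsilon n,\qquad \varphi_{j+1}>\varphi_j,\qquad \dim D_{j+1}\le\dim D_j+K.
\]

We first show that a bad step produces a weak predictor. In such a step $\varphi(D_{j+1})>\varphi(D_j')$, so $D_j'\neq D_{j+1}$ and $\Delta(D_{j+1})-\Delta(D_j')>\epsilon\log p$. Keep $V$ fixed and condition on $\sigma=D_j(\xi)$. Let $P_\sigma$ be the conditional law of $D_{j+1}(\xi)$, and let $Q_\sigma$ be that of $D_{j+1}(\xi+U)$, where $U$ is independent and uniform on $(D_j')^\perp$. Then $Q_\sigma\ge P_\sigma/q$ pointwise, and $\Delta(D_{j+1})-\Delta(D_j')$ is the average divergence of $P_\sigma$ from $Q_\sigma$. Using $\ln t\le t-1$,
\[
\epsilon\ln p<\E\sum_y P_\sigma(y)\ln\frac{P_\sigma(y)}{Q_\sigma(y)}\le\frac q2\,\E\|P_\sigma-Q_\sigma\|_1 .
\]
The Fourier coefficients of $P_\sigma$ and $Q_\sigma$ agree on $D_j'$, and those of $Q_\sigma$ vanish on $D_{j+1}\setminus D_j'$. By Fourier inversion, $\|P_\sigma-Q_\sigma\|_1$ is at most the sum of $|\E[\chi_c(\xi)\mid\sigma]|$ over the at most $q^K$ cosets $c+D_j$ in $D_{j+1}\setminus D_j'$. Hence some $c\in D_{j+1}\setminus D_j'$ has
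\[
\theta_{D_j}(c)\ge\beta:=\epsilon^2q^{-2K-2}.
\]

This $c$ has $c_{j+1}\ne0$. Let $c^\circ$ be $c$ with that coordinate set to zero. Since $\xi_{j+1}$ is independent of $\xi_1,\dots,\xi_j$, we have $\theta_{D_j}(c^\circ)\ge\theta_{D_j}(c)\ge\beta$. Moreover $v_{j+1}=-c_{j+1}^{-1}Vc^\circ$, and $Vc^\circ$ depends only on the coset $c^\circ+D_j$. So in a bad step $v_{j+1}$ lies in a set that is determined by $v_1,\dots,v_j$ and has at most $q|\Spec_\beta(D_j)|/|D_j|$ elements.

Next we bound the size of this set. The condition $\varphi_j\ge\epsilon n$ gives $H(D_j(\xi))\le(1-\kappa)\dim D_j-\epsilon n$. By Lemma~\ref{boost},
\[
\log\frac{|\Spec_\beta(D_j)|}{|D_j|}\le\frac{(C-\kappa)\dim D_j-\epsilon n}{h}+o(n)\le r-\epsilon n+o(n),
\]
because $\dim D_j\le n-r$ and $0\le(C-\kappa)(n-r)\le hr$. The vector $v_{j+1}$ is uniform on $\F_q^r$ and independent of the earlier columns. So step $j$ is bad with probability at most $q^{-\epsilon n+o(n)}$.

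Finally, suppose that $V$ has rank $r$ and that no step is bad. Once $\varphi_j$ reaches $\epsilon n$, it can increase only at steps where $\dim D_j$ grows by more than $K$. There are at most $\epsilon n$ of those, so $\varphi_n\le2\epsilon n+1$ and $\Gamma\le\varphi_n+\epsilon n\le3\epsilon n+1$. Since $0\le\Gamma\le n$ always holds and $K$ was arbitrary, the lemma follows.
\end{proof}

\begin{definition}
An exact row is a uniform element of $\cV$, and a noisy row is an exact row plus a noise vector. Let $O_{k,\ell}$ consist of $k$ noisy rows and $\ell$ exact rows, all independent given $\cV$. Put $\Phi(k,\ell)=(k+\ell)n-H(O_{k,\ell})$ and, with $X$ a further exact row,
\begin{align*}
a(k,\ell)&=\Phi(k,\ell+1)-\Phi(k,\ell)=n-H(X\mid O_{k,\ell}),\\
b(k,\ell)&=\Phi(k+1,\ell)-\Phi(k,\ell)=n-H(X+\xi\mid O_{k,\ell}).
\end{align*}
\end{definition}

\begin{lemma}\label{exchange}
For $k\ge0$ and $\ell\ge1$, $\ b(k,\ell)\le\kappa\,a(k,\ell)+12M\big(a(k,\ell)-a(k,\ell-1)\big)+\E\Gamma(\cV)$.
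\end{lemma}

\begin{proof}
Let $X,X'$ be two exact rows beyond $O_{k,\ell-1}$, and let $Z=X+X'$. Given $\cV$ and $O_{k,\ell-1}$, the vectors $X$ and $Z$ are independent and uniform on $\cV$. So we may take $O=(O_{k,\ell-1},Z)$ as $O_{k,\ell}$, with $X$ as the further row.

Given $O_{k,\ell-1}$, the vectors $X,X',Z$ have the same law, and $I(X;X'\mid O_{k,\ell-1})=a(k,\ell)-a(k,\ell-1)$. Apply Lemma~\ref{structure} for each value of $O_{k,\ell-1}$ and average. We get a subgroup $S=S(O)$ for which $u=H(X+U_S\mid O)-H(X\mid O)$ and $w=H(X\bmod S\mid O)$ satisfy
\[
u+w\le6M\big(a(k,\ell)-a(k,\ell-1)\big),\qquad \E\dim S^\perp\le a(k,\ell)+w.
\]
By data processing, $I(U_S;X+U_S+\xi\mid O)\le I(U_S;X+U_S\mid O)=u$. Therefore
\[
H(X+\xi\mid O)\ge H(X+\xi+U_S\mid O)-u\ge H(\xi+U_S\mid O)-u,
\]
which says that $b(k,\ell)\le\E\Delta(S^\perp)+u$.

Let $D=S^\perp\cap\cV^\perp$. Then
\[
\E[\dim S^\perp-\dim D]=\E[\dim(S+\cV)-\dim S]=H(X\bmod S\mid O,\cV)\le w.
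\]
By Lemma~\ref{basic}(ii) and the definition of $\Gamma$,
\[
\E\Delta(S^\perp)\le\E\Delta(D)+w\le\kappa\,\E\dim S^\perp+\E\Gamma(\cV)+w.
\]
Altogether $b(k,\ell)\le\kappa\,a(k,\ell)+u+2w+\E\Gamma(\cV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r=n$ then $Y$ is uniform, so assume $r<n$. Let $T=\lceil\sqrt n\rceil$ and $\Psi(k,\ell)=\frac1T\sum_{t=1}^T\Phi(k,\ell+t)$. Average Lemma~\ref{exchange} over $\ell+1,\dots,\ell+T$. The differences of $a$ telescope and $0\le a\le n$, so Lemma~\ref{stable} gives
\[
\Psi(k+1,\ell)\le(1-\kappa)\Psi(k,\ell)+\kappa\Psi(k,\ell+1)+o(n),
\]
uniformly in $k,\ell\ge0$. Iterating $m$ times, with $B\sim\mathrm{Bin}(m,\kappa)$,
\[
mn-H(Y)=\Phi(m,0)\le\Psi(m,0)\le\E\Psi(0,B)+o(n^2).
\]

It remains to evaluate $\Phi$ on exact rows. Let $\rho$ be the rank of $\ell$ exact rows. The $i$-th row is in the span of the previous ones with probability at most $q^{i-1-r}$, so $\E\rho\ge\min(\ell,r)-1$. At most $4q^{(r-\rho)(n-r)}$ choices of $\cV$ contain these rows, so $I(\cV;O_{0,\ell})\ge(n-r)\E\rho-2$. Hence
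\[
\Phi(0,\ell)=\ell(n-r)-I(\cV;O_{0,\ell})\le(n-r)(\ell-r)_++n+2.
\]
Since $\E(B+T-r)_+\le(\kappa m-r)_++T+\sqrt m$, we conclude that
\[
mn-H(Y)\le(n-r)(\kappa m-r)_++o(n^2)=\big(Cmn-r(m+n-r)\big)_++o(n^2).\qedhere
\]
\end{proof}

\begin{corollary}\label{rigidity}
Let $G$ be a uniform $m\times n$ matrix over $\F_q$ and let $r\le\min(m,n)$. With probability $1-o(1)$,
\[
R_G(r)=h_q^{-1}\Big(\big(1-\tfrac rm\big)\big(1-\tfrac rn\big)\Big)\,mn+o(n^2).
\]
\end{corollary}

\begin{proof}
We may assume that $h_q^{-1}((1-r/m)(1-r/n))$ converges to some $\delta^*$. Note that $mn-r(m+n-r)=(m-r)(n-r)$. For $0<\delta<\delta^*$, the number of matrices of rigidity at most $\delta mn$ is at most $4q^{r(m+n-r)+h_q(\delta)mn}=o(q^{mn})$. This is the lower bound.

If $\delta^*=1-1/q$, the upper bound follows by changing $G$ to zero. Otherwise fix $\delta\in(\delta^*,1-1/q)$ and $\epsilon>0$. Theorem~\ref{main} gives $H(Y)=mn-o(n^2)$, and $R_Y(r)\le(\delta+\epsilon)mn$ with probability $1-o(1)$. So at least $q^{mn-o(n^2)}$ matrices have rigidity at most $(\delta+\epsilon)mn$.

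Changing one entry changes the rigidity by at most one. If $\E R_G(r)\ge(\delta+2\epsilon)mn$, McDiarmid's inequality would bound the density of those matrices by $\exp(-2\epsilon^2mn)$, which is impossible for large $n$. Thus $\E R_G(r)<(\delta+2\epsilon)mn$, and the same inequality gives $R_G(r)\le(\delta+3\epsilon)mn$ with probability $1-o(1)$.
\end{proof}

We turn to recovering $A$ and the code $\cV$ from $Y$. Below capacity, Theorem~\ref{main} gives approximate recovery, and the next lemma makes it exact. Call a matrix $A'$ \emph{$\gamma$-plausible} if it has rank at most $r$ and every row and column of $Y-A'$ has at most a $\delta+\gamma$ fraction of nonzero entries.

\begin{lemma}\label{local}
Suppose $r/n\to\alpha$ and $m/n\to\mu$, with $0<\alpha<C\min(1,\mu)$. There is $\gamma>0$ such that, with probability $1-o(1)$, $A$ is the only $\gamma$-plausible matrix within Hamming distance $\gamma^2mn$ of $A$.
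\end{lemma}

\begin{proof}
By Hoeffding's inequality, $A$ is $\gamma$-plausible with probability $1-o(1)$. Up to an event of probability $o(1)$, we may write $A=UV$ with $U,V$ independent uniform matrices of sizes $m\times r$ and $r\times n$. Call a set $I$ of rows or $J$ of columns \emph{large} if it omits at most a $\gamma$ fraction of them. Write $\gamma'$ for quantities that tend to $0$ with $\gamma$, so that there are at most $q^{\gamma'n}$ large sets. For small $\gamma$, the following hold with probability $1-o(1)$ for all large $I,J$.
\begin{itemize}
\item[(a)] $U_I$ and $V_J$ have rank $r$.
\item[(b)] For every row $i$ and nonzero $x\in\F_q^r$, the vector $N_i-xV$ has more than $(\delta+\gamma)n$ nonzero entries in $J$. The same holds for columns, with $U,I,m$ in place of $V,J,n$.
\item[(c)] No nonzero $I\times J$ matrix $F$ with at most $\gamma n$ nonzero entries per row and $\gamma m$ per column satisfies $\rank(U_IV_J+F)\le r$.
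\end{itemize}
Property (a) is a union bound. So is (b): the vector $xV$ is uniform, each choice of $(i,x,J)$ fails with probability at most $q^{-(C-\gamma')n}$, and $\alpha<C$. For columns we use $\alpha<C\mu$.

For (c), a matrix of rank $d$ is determined by $d$ rows and $d$ columns that meet in a nonsingular submatrix. So there are at most $q^{\gamma'dn}$ candidates $F$ of rank $d$. Fix one, condition on $V_J$ having rank $r$, and let $k=|J|-r$. Let $s$ be the rank of $F$ restricted to $\ker V_J$, and let $j=\lfloor\min(d,k)/2\rfloor$.

If $s\le j$, then the row spaces of $F$ and $V_J$ share a subspace of dimension $d-j$. This has probability at most $4q^{j(d-j)}q^{-(d-j)k}\le4q^{-dk/4}$.

Otherwise $s\ge dk/(2n)$. In a basis adapted to $\ker V_J$, the matrix $U_IV_J+F$ consists of $r$ uniform columns and $k$ fixed columns of rank $s$. For its rank to be at most $r$, we need $s\le r$, and a uniform $(|I|-s)\times r$ matrix must have rank at most $r-s$. This has probability at most $4q^{-s(|I|-r)}$.

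Both bounds are at most $4q^{-\lambda dn}$ for some $\lambda>0$ that does not depend on the small $\gamma$. Summing over $I$, $J$, $d\ge1$ and $F$ proves (c).

Now let $A'=A+F$ be $\gamma$-plausible, where $F$ has at most $\gamma^2mn$ nonzero entries. Let $I$ be the set of rows in which $F$ has at most $\gamma n$ nonzero entries, and $J$ the set of columns in which it has at most $\gamma m$. Both are large, so $F$ vanishes on $I\times J$ by (c). By (a), $A'$ has rank $r$ on $I\times J$. Hence every row of $A'$, and so every row of $F$, agrees on $J$ with some $xV$. By (b) and plausibility, $x=0$. So $F$ vanishes on the columns in $J$, and likewise on the rows in $I$. These rows and columns determine a matrix of rank $r$ whose $I\times J$ submatrix has rank $r$, so $A'=A$.
\end{proof}

\begin{corollary}\label{decoding}
Suppose $r/n\to\alpha\in(0,C)$ and $m/n\to\mu>0$, and let
\[
\mu^*=\frac{\alpha(1-\alpha)}{C-\alpha}.
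\]
If $\mu>\mu^*$, then $A$ and $\cV$ can be recovered exactly from $Y$ with probability $1-o(1)$. If $\mu<\mu^*$, then every estimator of $\cV$ has error probability bounded away from zero.
\end{corollary}

\begin{proof}
By Lemma~\ref{stable}, $I(\cV;Y)\le m\,\E\Delta(\cV^\perp)\le m(Cn-r)+o(n^2)$. Since $H(\cV)\ge r(n-r)$, Fano's inequality gives the second claim.

The condition $\mu>\mu^*$ says that the rate $r(m+n-r)/(mn)$ has a limit below $C$, and it implies $\alpha<C\mu$. Form $Y'$ by replacing each entry of $Y$ with a uniform symbol, independently with probability $\zeta$, and let $Q$ be the set of replaced positions. Then $Y'$ follows our model with a larger $\delta$. For small $\zeta>0$ the rate is still below capacity, and Theorem~\ref{main} gives
\[
H(A\mid Y')=H(A)+H(Y'-A)-H(Y')=o(n^2).
\]
With $t$ ranging over positions, the chain rule gives
\[
H(A\mid Y')\ge H(A\mid Y_{Q^c},Q)\ge I(A;Y_Q\mid Y_{Q^c},Q)\ge\zeta\sum_tI(A_t;Y_t\mid Y_{-t}).
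\]
The mutual information across one use of the channel is continuous in the input law and vanishes only at point masses. So $A_t$ can be guessed from $Y_{-t}$ with error probability $o(1)$ on average over $t$. This gives an estimate $\tilde A$ at expected Hamming distance $o(n^2)$ from $A$.

Take $\gamma$ from Lemma~\ref{local} and output a $\gamma$-plausible matrix within distance $\gamma^2mn/2$ of $\tilde A$. With probability $1-o(1)$, $A$ is the only such matrix, and its rows span $\cV$.
\end{proof}

{\bf Remarks.}
(1) Rigidity was introduced by Valiant \cite{Val77}, who showed that $(n-r)^2$ changes always suffice for a square matrix and bounded the rigidity of most matrices over a finite field from below by counting; see also \cite{PR94} and the survey \cite{Lok09}. The lower bound in Corollary~\ref{rigidity} is this standard count, and the contribution here is the matching upper bound. The earlier upper bounds that we know at $r=\alpha n$ lose a constant factor. Clearing a Schur complement costs about $(1-1/q)(1-\alpha)^2n^2$ changes. Keeping $r$ rows and moving every other row to the nearest word of their span costs about $(1-\alpha)h_q^{-1}(1-\alpha)n^2$. For $q=2$ and $\alpha=1/2$ these are $0.125n^2$ and $0.055n^2$, while the true value is about $0.0417n^2$.

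(2) Identifying a linear code from noisy codewords was studied by Valembois \cite{Val01}. Cluzeau and Tillich \cite{CT08} asked how many words are needed and gave an information-theoretic lower bound, and the converse in Corollary~\ref{decoding} is an argument of their type. Corollary~\ref{decoding} shows that the threshold for a random code is $r(n-r)/(Cn-r)$ words to first order. Tan, Balzano and Draper \cite{TBD12} obtained sharp recovery thresholds for low-rank matrices over finite fields from random linear measurements. There the randomness of the measurements makes a union bound effective, whereas here the entries are observed directly. For real matrices of linear rank with non-Gaussian factors, the corresponding phase diagram has been studied by methods of statistical physics \cite{BCKO25}.

(3) Several ingredients are borrowed. The first half of Lemma~\ref{structure} is the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao10,GGMT1}. The pigeonhole argument on nested large spectra in Lemma~\ref{boost} goes back to Bourgain; see \cite[Chapter 4]{TV06}. Theorem~\ref{pfr} was applied to coding in \cite{ASSV24}, and to find subspaces that account for entropy losses in \cite{CZ25}. Obtaining a weak predictor from an entropy count and then boosting it is the scheme of \cite{AS23} for Reed--Muller codes, with a different boosting step. The largest maximizer in Lemma~\ref{stable} is the usual device behind principal partitions and Harder--Narasimhan filtrations. Averaging over a few exact rows is a form of pinning \cite{Mon08}. Counting sparse low-rank matrices through their row and column bases, as in Lemma~\ref{local}, is from \cite{GRW18}.

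(4) Theorem~\ref{main} depends on the independence of the noise, and not only on its entropy. If $m=n$ and $N$ is a uniform symmetric matrix, then $H(N)=n^2/2+O(n)$, but $Y-Y^T$ is alternating of rank at most $2r$. For $r\le n/2$ this gives $H(Y)\le n^2/2+2rn-2r^2+O(n)$, which at $r=n/4$ is below the formula of Theorem~\ref{main} by $n^2/16-O(n)$.

(5) Corollary~\ref{rigidity} concerns almost all matrices. It does not decide whether some exceptional matrix is more rigid by a constant factor, and it gives no explicit rigid matrix. The error term $o(n^2)$ is not sharp enough to give finer asymptotics when $r$ or $n-r$ is $o(n)$. The decoder in Corollary~\ref{decoding} is not efficient.

\end{document}
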